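# The posterior of a completely random measure from one product identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broderick, Wilson and Jordan determined the posterior of a completely random measure whose atoms are observed through an arbitrary count likelihood. We prove their theorem by one substitution: inside a product over the atoms, a test function is replaced by its one-dimensional posterior mean. This gives the three parts of the posterior, and their joint independence, at once. The proof starts from the definition of a Poisson process and quotes no theorem about point processes.

## 1. The theorem

We use the model of [1, §2].

- $\Psi$ is a measurable space with measurable singletons, and $G$ is a non-atomic probability measure on $\Psi$.
- The *fixed* atoms have distinct deterministic locations $\psi_1,\dots,\psi_K$ and independent weights $\theta_i\sim F_i$ in $\mathbb R_+$.
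- The *ordinary* atoms $(\theta_k,\psi_k)$, $k>K$, are the points of an independent Poisson process with intensity $\nu(d\theta)G(d\psi)$, where $\nu$ is $\sigma$-finite.
- Given the atoms, the marks $x_k\in\mathbb N=\{0,1,2,\dots\}$ are independent, with probability mass functions $h(\cdot\mid\theta_k)$.

The parameter and the observation are
$$
\Theta=\sum_k\theta_k\delta_{\psi_k},\qquad X=\sum_k x_k\delta_{\psi_k}.
$$

**Theorem 1** (Broderick–Wilson–Jordan [1, §3]). *Suppose that*
$$
M:=\sum_{x\ge1}\int h(x\mid\theta)\,\nu(d\theta)<\infty .
$$
*Then $X$ almost surely has finitely many atoms. Given $X$, the measure $\Theta$ is completely random. It is distributed as the sum of the following mutually independent parts:*

1. *at each fixed location $\psi_i$, an atom whose weight has law proportional to $h(X(\{\psi_i\})\mid\theta)\,F_i(d\theta)$;*
2. *at each other location $\psi$ with $X(\{\psi\})>0$, an atom whose weight has law proportional to $h(X(\{\psi\})\mid\theta)\,\nu(d\theta)$;*
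3. *an ordinary component with intensity $h(0\mid\theta)\,\nu(d\theta)\,G(d\psi)$.*

The statement in [1] also assumes $\nu(\mathbb R_+)=\infty$, which we do not need. As in [1], observing $X$ is identified with observing its atoms. The appendix justifies this convention for general $\Psi$.

## 2. Earlier proofs and what is new

Theorem 1 extends conjugacy results of Hjort [2], Kim [3], and Thibaux and Jordan [4]. There are three established approaches to it and its close relatives.

**Marking and thinning.** This is the proof in [1]. James, Lee and Pandey [5, §2.1] describe a variant that splits off the observed atoms as a compound Poisson process. These are the simplest earlier arguments I know. In full, they need five steps:

- (a) the marking theorem;
- (b) independence of the thinned processes;
- (c) the representation of a finite Poisson process as a Poisson number of i.i.d. points;
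- (d) Bayes' formula, applied separately to the fixed atoms and the new atoms;
- (e) assembly of these pieces into a joint conditional law given the unordered data, a step left implicit in [1].

**Palm calculus.** James [6] obtained the posterior independently, allowing location-dependent intensities and non-integer marks. He uses an exponential change of measure and a Palm disintegration. Beraha, Camerlenghi and Ghilotti [7] use higher-order Palm distributions to treat general point-process priors with Bernoulli marks.

**Point-process filtering.** Related posteriors arise in target tracking. Mahler [8] and Williams [9] extract them from a joint generating functional by repeated functional differentiation; see also [10]. Caron, Del Moral, Doucet and Pace [11] give a measure-theoretic derivation based on reversing the observation kernel.

**This note.** The contribution is the proof. Two of its ingredients are borrowed. Averaging a test function over the marks is how Kingman proves the marking theorem [12, §5.2], and reversing the kernel is the idea of [11]. The observation made here is that a second averaging in Kingman's formula, over the weight given the mark, proves all of Theorem 1.

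Steps (b), (c) and (e) then disappear, and the two uses of Bayes' formula become one. The only tools left are the two elementary facts used in the textbook proof of step (a) alone, and we prove both. We do not condition on a number of points, order the observations, compute their likelihood, or differentiate a functional.

## 3. The proof

### Two facts about products

For a countable point configuration $Z=\sum_k\delta_{z_k}$ and a measurable function $a$ with values in $[0,1]$, write
$$
Z[a]=\prod_k a(z_k).
$$
Configurations carry the $\sigma$-field generated by the counts $Z(B)$.

**(P)** *If $\Pi$ is a Poisson process with intensity $\mu$, then $\mathbb E\,\Pi[a]=\exp\left(-\int(1-a)\,d\mu\right)$.*

Suppose first that $a$ takes the values $t_j$ on a finite partition $(B_j)$. The counts $\Pi(B_j)$ are independent and Poisson, so
$$
\mathbb E\prod_j t_j^{\Pi(B_j)}=\prod_j e^{-(1-t_j)\mu(B_j)},
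$$
with $0\cdot\infty=0$. For general $a$, take simple functions $a_n\downarrow a$ and use monotone convergence.

**(U)** *The numbers $\mathbb E\,Z[a]$ determine the law of $Z$. If they depend measurably on a parameter, so does the law.*

The functions $Z\mapsto Z[a]$ are bounded and measurable, include the constant $1$, and satisfy $Z[a]Z[b]=Z[ab]$. They generate the $\sigma$-field, because $a=2^{-\mathbf 1_B}$ gives $2^{-Z(B)}$. Both claims follow from the functional monotone class theorem.

### Proof of Theorem 1

Put $\nu_\psi=F_i$ if $\psi$ is the fixed location $\psi_i$, and $\nu_\psi=\nu$ otherwise. Call a pair $(\psi,x)$ *visible* if $\psi$ is a fixed location or $x\ne0$. For a visible pair, the measure $h(x\mid\theta)\nu_\psi(d\theta)$ has finite mass $m(\psi,x)$. Hence
$$
h(x\mid\theta)\,\nu_\psi(d\theta)=m(\psi,x)\,Q_{\psi,x}(d\theta) \tag{1}
$$
for a probability measure $Q_{\psi,x}$. When $m(\psi,x)=0$, use one arbitrary default law. The laws $Q_{\psi,x}$ are those in parts 1 and 2 of the theorem.

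Let $Z=\sum_k\delta_{(\theta_k,\psi_k,x_k)}$. The data are the configuration $V$ of its visible pairs $(\psi_k,x_k)$. Build $Z'$ from $V$ as the theorem prescribes:

- give each pair $(\psi,x)$ of $V$ an independent fresh weight drawn from $Q_{\psi,x}$;
- add an independent Poisson process with intensity $h(0\mid\theta)\nu(d\theta)G(d\psi)$, with all marks equal to $0$.

The added points almost surely avoid the fixed locations, so the visible pairs of $Z'$ are again $V$. It therefore suffices to show that $Z'$ and $Z$ have the same law. Then $(Z',V)$ and $(Z,V)$ have the same joint law, and the construction of $Z'$ gives the conditional law of $Z$ given the data.

Fix a measurable $a(\theta,\psi,x)\in[0,1]$ and set
$$
D_a(\psi)=\sum_x\int\bigl(1-a(\theta,\psi,x)\bigr)\,h(x\mid\theta)\,\nu_\psi(d\theta). \tag{2}
$$
Averaging over the independent marks replaces the $k$th factor of $Z[a]$ by $\sum_x a(\theta_k,\psi_k,x)\,h(x\mid\theta_k)$. Averaging next over the atoms, using (P), gives
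$$
\mathbb E\,Z[a]=\exp\Bigl(-\int D_a\,dG\Bigr)\prod_{i\le K}\bigl(1-D_a(\psi_i)\bigr). \tag{3}
$$

Now define a test function that does not depend on $\theta$:
$$
\bar a(\psi,x)=
\begin{cases}
\int a(\theta,\psi,x)\,Q_{\psi,x}(d\theta) & \text{if }(\psi,x)\text{ is visible},\\
1 & \text{otherwise}.
\end{cases}
$$
Averaging over the fresh weights and the added Poisson process gives
$$
\mathbb E\bigl(Z'[a]\mid V\bigr)=e^{-c}\,V[\bar a]=e^{-c}\,Z[\bar a], \tag{4}
$$
where
$$
c=\iint\bigl(1-a(\theta,\psi,0)\bigr)\,h(0\mid\theta)\,\nu(d\theta)\,G(d\psi).
$$
By (U), this also shows that the prescribed law depends measurably on $V$.

Replace $a$ by $\bar a$ in (2). Every visible term is unchanged, since by (1) it equals $m(\psi,x)\bigl(1-\bar a(\psi,x)\bigr)$ both before and after. The only other term is the one with $x=0$ at a non-fixed location. Its $G$-integral was $c$, and it becomes zero. Thus (3) and (4) give
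$$
\boxed{\;\mathbb E\,Z[a]=e^{-c}\,\mathbb E\,Z[\bar a]=\mathbb E\,Z'[a].\;}
$$
All terms in the exponent are nonnegative, so this also holds when an integral is infinite. By (U), $Z$ and $Z'$ have the same law. Hence $\Theta$, which is a measurable function of $Z$, has the stated posterior. That posterior is completely random because it consists of independent weights at given locations and an independent Poisson component.

Finally, let $L$ be the number of ordinary atoms with a nonzero mark. In (3), take $a=t\in(0,1)$ when $x\neq0$ and $\psi$ is not fixed, and $a=1$ elsewhere. This gives $\mathbb E\,t^L=e^{-(1-t)M}$. Letting $t\uparrow1$ shows that $L<\infty$ almost surely. ∎

## 4. Consequences

The multiple-observation and automatic conjugacy results of [1] follow directly.

**Several observations.** The proof uses only that the mark space is countable and has a distinguished element $0$. For conditionally i.i.d. observations $X_1,\dots,X_N$, use marks $\mathbf x\in\mathbb N^N$ with mass function $\prod_n h(x_n\mid\theta)$. The hypothesis holds because
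$$
\int\bigl(1-h(0\mid\theta)^N\bigr)\,\nu(d\theta)\le NM.
$$
So a visible atom has posterior weight law proportional to $\prod_n h(x_n\mid\theta)\,\nu_\psi(d\theta)$. The ordinary component has intensity $h(0\mid\theta)^N\nu(d\theta)G(d\psi)$. No induction on $N$ is needed.

**Automatic conjugacy** [1, §4.2]. Let
$$
h(x\mid\theta)=\kappa(x)\,e^{\langle\eta(\theta),\phi(x)\rangle-A(\theta)},
\qquad
w_{\xi,\lambda}(d\theta)=e^{\langle\xi,\eta(\theta)\rangle-\lambda A(\theta)}\,d\theta .
$$
Suppose that $F_i\propto w_{\xi_i,\lambda_i}$ and $\nu=\gamma\,w_{\xi,\lambda}$, with $M<\infty$. Since
$$
h(x\mid\theta)\,w_{\xi,\lambda}(d\theta)=\kappa(x)\,w_{\xi+\phi(x),\lambda+1}(d\theta),
$$
Theorem 1 gives a posterior in the same family:

- a fixed atom with mark $x$ has parameters $(\xi_i+\phi(x),\lambda_i+1)$;
- a new atom with mark $x$ has parameters $(\xi+\phi(x),\lambda+1)$;
- the ordinary component has parameters $(\gamma\kappa(0),\,\xi+\phi(0),\,\lambda+1)$.

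The standing assumptions of [1] are preserved. Only finitely many fixed atoms are added, and $M$ cannot increase. The measure $\nu$ loses only the finite mass $M$, so it stays infinite if it was infinite.

## Appendix. The measure $X$ and its atoms carry the same information

The statement of Theorem 1 presupposes this routine fact. We check that $X$ and $V$ generate the same $\sigma$-field up to null sets, with no topological assumption on $\Psi$.

In one direction, $X(B)=\sum_x x\,V(B\times\{x\})$.

For the other, use non-atomicity to choose finite measurable partitions $\mathcal P_n$ of $\Psi$ whose cells have $G$-mass at most $2^{-n}$. Make each fixed location a cell of its own. If $\nu(S)<\infty$, the probability that some set $S\times C$ with $C\in\mathcal P_n$ contains at least two ordinary atoms is at most
$$
\sum_{C\in\mathcal P_n}\bigl(\nu(S)G(C)\bigr)^2\le\nu(S)^2\,2^{-n}.
$$
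Apply Borel–Cantelli for each member of a sequence of such sets $S$ increasing to $\mathbb R_+$. Almost surely, any two atoms lie in different cells for all large $n$. Only finitely many marks are nonzero, so almost surely, for all measurable $B$ and all $x\ne0$,
$$
V(B\times\{x\})=\lim_{n\to\infty}\#\{C\in\mathcal P_n: X(B\cap C)=x\}.
$$
Also,
$$
V(B\times\{0\})=\#\{i\le K:\psi_i\in B,\ X(\{\psi_i\})=0\}.
$$
These formulas recover $V$ measurably from $X$. They apply unchanged to the vector-valued measure $(X_1,\dots,X_N)$.
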